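\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}

\title{On the $P(t)$--adic Littlewood Conjecture in Characteristics
$\ell\equiv 3\pmod 4$: a Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Adiceam and Badziahin proved that the paperfolding sequence refutes
the \emph{$P(t)$--adic Littlewood Conjecture} over every field of
characteristic $\ell\equiv3\pmod4$, and they computed the infimum involved.
Lai and Sprang then obtained the lower bound by a much shorter argument of
infinite descent.

\medskip
\noindent The whole theorem is proved here directly. Every nonzero polynomial
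is given an explicit multiplier of small degree, such that pairing the product
with the paperfolding sequence yields $\pm2(a^2+b^2)$ with $(a,b)\ne(0,0)$. The
proof uses no descent, no Hankel determinants, no continued fractions and no
earlier result on the conjecture. An appendix adapts the multiplier to all odd
characteristics.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Littlewood--type Problems over Function Fields}

Littlewood's Conjecture predicts that
$\inf_{q\ge1}q\,\|q\alpha\|\,\|q\beta\|=0$ for all real $\alpha$ and $\beta$,
where $\|\cdot\|$ is the distance to the nearest integer. De Mathan and
Teuli\'e~\cite{dMT} proposed the variant in which $\|q\beta\|$ is replaced by
the $p$--adic absolute value of $q$. They also considered its counterpart for
polynomials, which is the subject of this note.

Let $\K$ be a field. A nonzero Laurent series $\Gamma\in\K((t^{-1}))$ has
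\emph{norm} $|\Gamma|=2^{\deg\Gamma}$, where $\deg\Gamma$ is the largest
exponent of $t$ occurring in it, and $|0|=0$. Its \emph{fractional part}
$\langle\Gamma\rangle$ is the sum of its terms with negative exponent. Given an
irreducible $P\in\K[t]$ and a nonzero $Q\in\K[t]$, put $|Q|_P=|P|^{-m}$, where
$P^m$ is the largest power of $P$ dividing $Q$. The \emph{$P(t)$--adic
Littlewood Conjecture} is the assertion that
\begin{equation}\tag{$P(t)$--LC}
\inf_{Q\in\K[t]\setminus\{0\}}|Q|\cdot|Q|_P\cdot|\langle Q\cdot\Gamma\rangle|=0
\qquad\text{for every }\Gamma\in\K((t^{-1})).
\end{equation}

\subsection{The State of the Art}

Counterexamples over infinite fields go back to~\cite{dMT}. The first one over
a finite field is due to Adiceam, Nesharim and Lunnon~\cite{ANL}, who treated
the paperfolding sequence in characteristic~$3$ with the help of a computer.
Garrett and Robertson~\cite{GR} extended their method to characteristics $5$,
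$7$ and $11$. Robertson~\cite{R} showed that a counterexample $\Gamma(t)$ for
$P=t$ yields a counterexample $\Gamma(P(t))$ for any $P$.

Adiceam and Badziahin~\cite{AB} settled all characteristics
$\ell\equiv3\pmod4$. Their proof combines recurrences for Hankel determinants,
a description of the zeros of these determinants through continued fractions,
and an analysis of four parity cases.

The simplest proof so far appears to be that of Lai and Sprang~\cite{LS}, which
gives a counterexample in every odd characteristic. They take an exceptionally
good approximation of minimal degree and split it into even and odd parts by
means of a functional equation, following the parities of the degree and of the
shift through the error terms. Eliminating the series between the two resulting
estimates leads to an exceptional approximation of smaller degree. This proves
a lower bound for $P=t$, and Robertson's theorem is quoted for general $P$.
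Badziahin, Pavlenkov and Zorin~\cite{BPZ} have since extended the construction
to uncountable families of series.

\subsection{The Main Theorem}

The \emph{paperfolding sequence} $(\lambda_n)_{n\ge0}$ over the alphabet
$(1,-1)$ and its Laurent series are defined by
\begin{equation}\label{eq:lambda}
\lambda_{2j}=(-1)^j,\qquad \lambda_{2j+1}=\lambda_j\quad(j\ge0),
\qquad\qquad \Lambda(t)=\sum_{n\ge1}\lambda_nt^{-n}.
\end{equation}
The aim of this note is a direct proof of~\cite[Theorem~1.1]{AB}.\footnote{In
the arXiv version of~\cite{AB}, the displayed formula has $\Lambda(t)$ in place
of $\Lambda(P(t))$. The sentence introducing it and its proof both concern
$\Lambda(P(t))$.}

\begin{thm}[Adiceam \& Badziahin]\label{thm:main}
Let $\K$ be a field of characteristic $\ell\equiv3\pmod4$. For every
irreducible $P\in\K[t]$,
\[
\inf_{Q\in\K[t]\setminus\{0\}}|Q|\cdot|Q|_P\cdot
\left|\left\langle Q\cdot\Lambda(P(t))\right\rangle\right|=2^{-4\deg P}.
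\]
In particular, $\Lambda(P(t))$ is a counterexample to $P(t)$--LC over $\K$.
\end{thm}

The lower bound amounts to saying that the paperfolding sequence cannot obey a
linear recurrence of order $d$ over $\F_\ell$ at $d+4$ consecutive places. Let
$A$ be the characteristic polynomial of the recurrence, and let $M$ be the
largest power of $2$ such that $t^{2M}-1$ divides $(t^2-1)A$. Taking differences
with step $2M$ erases the sequence outside the multiples of $M$, and leaves an
alternating sequence on the odd multiples of $M$. This makes it possible to
write down a linear combination of the $d+4$ recurrence relations whose value
is visibly nonzero.

Several ingredients come from earlier work. The obstruction by a sum of two
squares and the special role of $t^2-1$ were discovered in~\cite{AB}.
Multiplying by $t^2-1$ at the outset, and reaching the sum of two squares
without determinants, are features of~\cite{LS}. The new step is to read the
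scale $M$ off the polynomial $A$ and to build the multiplier~\eqref{eq:B} at
that scale. One exact identity, equation~\eqref{eq:value}, then replaces the
descent, together with its error terms and its tracking of parities.

\subsection{On the Remaining Characteristics}

The simplification does not depend on the restriction to $\ell\equiv3\pmod4$.
The Appendix, which is not needed for Theorem~\ref{thm:main}, uses the same
multiplier to recover the theorem of Lai and Sprang in all odd characteristics.
It also covers the higher--level paperfolding sequences conjectured to be
counterexamples in~\cite{GR}. Nothing is claimed in characteristic~$2$.

\paragraph{Organisation of the paper.} Section~\ref{sec:red} reduces the lower
bound to a property of linear recurrences over $\F_\ell$.
Section~\ref{sec:obs} proves this property for the paperfolding sequence.
Section~\ref{sec:end} concludes by exhibiting a polynomial at which the infimum
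is attained.

\paragraph{Notations.} The prime field of $\K$ is identified with $\F_\ell$,
and integer sequences are reduced modulo $\ell$. The powers of $2$ include
$2^0=1$.

\section{Reduction of the Problem}\label{sec:red}

Let $\rho\ge1$ be an integer. Say that a sequence $(\gamma_n)_{n\ge1}$ in
$\F_\ell$ has \emph{Property $\mathcal R(\rho)$} if, for all $d\ge0$ and all
$a_0,\dots,a_d\in\F_\ell$ with $a_d\ne0$, the sum
\[
a_0\gamma_n+a_1\gamma_{n+1}+\dots+a_d\gamma_{n+d}
\]
never vanishes for $d+\rho$ consecutive values of $n\ge1$.

The next lemma merges two known reductions: from $P$ to $t$, due to
Robertson~\cite{R}, and from $\K$ to $\F_\ell$, as in~\cite[Theorem~2.2]{AB}.

\begin{lem}[Reduction to linear recurrences]\label{lem:red}
Assume that $(\gamma_n)_{n\ge1}$ has Property $\mathcal R(\rho)$, and put
$\Gamma(t)=\sum_{n\ge1}\gamma_nt^{-n}$. Let $\K$ have characteristic $\ell$ and
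let $P\in\K[t]$ be irreducible. Then every nonzero $Q\in\K[t]$ satisfies
\[
|Q|\cdot|Q|_P\cdot|\langle Q\cdot\Gamma(P)\rangle|\ge|P|^{-\rho}.
\]
\end{lem}

\begin{proof}
Expand $Q$ in base $P$ as $Q=P^m(q_0+q_1P+\dots+q_dP^d)$, with
$\deg q_k<\deg P$ and $q_0q_d\ne0$. Up to a polynomial, $Q\cdot\Gamma(P)$ equals
\begin{equation}\label{eq:c}
\sum_{j\ge1}c_jP^{-j},\qquad\text{where}\qquad
c_j=\sum_{k=0}^dq_k\gamma_{m+j+k}.
\end{equation}
On the $\F_\ell$--span of $q_0,\dots,q_d$, choose an $\F_\ell$--linear form
$\varphi$ with $\varphi(q_d)\ne0$. By Property $\mathcal R(\rho)$ with
$a_k=\varphi(q_k)$, one of $\varphi(c_1),\dots,\varphi(c_{d+\rho})$ is nonzero.
The least index $J$ with $c_J\ne0$ therefore satisfies $J\le d+\rho$.

Since $\deg c_j<\deg P$, each nonzero term of the series~\eqref{eq:c} satisfies
$|P|^{-j}\le|c_jP^{-j}|<|P|^{1-j}$. This series is thus the fractional part of
$Q\cdot\Gamma(P)$, and its norm is that of its first nonzero term. As
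$|Q|\cdot|Q|_P=|q_d|\cdot|P|^d$, it follows that
\begin{equation}\label{eq:product}
|Q|\cdot|Q|_P\cdot|\langle Q\cdot\Gamma(P)\rangle|
=|q_d|\cdot|c_J|\cdot|P|^{d-J},
\end{equation}
which is at least $|P|^{-\rho}$.
\end{proof}

\section{The Arithmetic Obstruction for the Paperfolding Sequence}\label{sec:obs}

Put $f_n=\lambda_{n-1}$ for $n\ge1$. The relations~\eqref{eq:lambda} become
$f_{2j+1}=(-1)^j$ and $f_{2n}=f_n$, so that
\begin{equation}\label{eq:f}
f_n=(-1)^j\qquad\text{when}\qquad n=2^v(2j+1).
\end{equation}
Let $L$ be the linear form on $t\,\F_\ell[t]$ given by $L(t^n)=f_n$ for
$n\ge1$.

\begin{lem}[Differences of the paperfolding sequence]\label{lem:diff}
If $M$ is a power of $2$ and $n\ge1$, then
\[
L\big((t^{2M}-1)\,t^n\big)=f_{n+2M}-f_n=
\begin{cases}
0&\text{if }M\nmid n,\\
-2\,(-1)^j&\text{if }n=(2j+1)M.
\end{cases}
\]
\end{lem}

\begin{proof}
In the notation of~\eqref{eq:f}, adding $2M$ to $n$ keeps $v$ and adds $M/2^v$
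to $j$. The integer $M/2^v$ is even in the first case and equals $1$ in the
second.
\end{proof}

The lemma says nothing about even multiples of $M$. The multiplier below is
chosen so that they do not occur.

\begin{prop}[Arithmetic obstruction]\label{prop:key}
If $\ell\equiv3\pmod4$, then $(f_n)_{n\ge1}$ has Property $\mathcal R(4)$.
\end{prop}

\begin{proof}
Let $A=\sum_ka_kt^k\in\F_\ell[t]$ have degree $d\ge0$, and let $n\ge1$. The
claim is that the $d+4$ values $L(t^nA),\dots,L(t^{n+d+3}A)$ are not all zero.
By linearity, it suffices to find $B\in\F_\ell[t]$ with
\[
\deg B\le d+3\qquad\text{and}\qquad L(t^nAB)\ne0.
\]

\noindent$\bullet$ \emph{The scale.} Write
\[
(t^2-1)\,A=(t^{2M}-1)\,U,\qquad U\in\F_\ell[t],
\]
where $M$ is a power of $2$ taken as large as possible ($M=1$ is always
allowed). By maximality, $t^{2M}+1$ does not divide $U$. Sort the terms of $U$
by their exponents modulo $M$:
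\[
U(t)=\sum_{k=0}^{M-1}t^k\,U_k(t^M).
\]
Then some $U_r$ is not divisible by $t^2+1$; let $a+bt\ne0$ be its remainder.
The even polynomial $U_r(t)U_r(-t)$ can be written as $W(t^2)$. Reducing it
modulo $t^2+1$ gives
\[
W(-1)=a^2+b^2,
\]
which is nonzero because $-1$ is not a square in $\F_\ell$.

\medskip
\noindent$\bullet$ \emph{The multiplier.} Choose $0\le h<2M$ so that $n+h+r$ is
an odd multiple of $M$, say $(2j+1)M$, and set
\begin{equation}\label{eq:B}
B=t^h\,(t^2-1)\,U_r(-t^M).
\end{equation}
Since $\deg U=d+2-2M$, one has $\deg B\le(2M-1)+2+\deg U=d+3$. Moreover,
\[
t^nAB=(t^{2M}-1)\sum_{k=0}^{M-1}t^{n+h+k}\,U_k(t^M)\,U_r(-t^M).
\]
All exponents in the $k$th summand are congruent to $k-r$ modulo $M$. By the
first case of Lemma~\ref{lem:diff}, the summands with $k\ne r$ contribute
nothing to $L(t^nAB)$. The summand with $k=r$ is $t^{(2j+1)M}W(t^{2M})$, whose
exponents are all odd multiples of $M$. The second case of the lemma then gives
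\begin{equation}\label{eq:value}
L(t^nAB)=-2\,(-1)^j\,W(-1)=\pm2\,(a^2+b^2)\ne0,
\end{equation}
as required.
\end{proof}

\section{Completion of the Proof of the Main Theorem}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\lambda_n=f_{n+1}$, Proposition~\ref{prop:key} shows that
$(\lambda_n)_{n\ge1}$ has Property $\mathcal R(4)$. By Lemma~\ref{lem:red}, the
infimum is at least $|P|^{-4}=2^{-4\deg P}$.

For the reverse inequality, take $Q=P\,(1+P^2)$. In~\eqref{eq:c} one then has
$m=1$, $d=2$ and $c_j=\lambda_{j+1}+\lambda_{j+3}$. From
\[
(\lambda_2,\dots,\lambda_9)=(-1,\,1,\,1,\,-1,\,-1,\,1,\,1,\,1)
\]
one reads $c_1=\dots=c_5=0$ and $c_6=2$. The product~\eqref{eq:product}
therefore equals $|P|^{2-6}=2^{-4\deg P}$.
\end{proof}

\appendix
\section{Appendix: The Multiplier in Any Odd Characteristic}

Let $\ell$ be an odd prime and let $2N$ be the largest power of $2$ dividing
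$\ell-1$. The set $Z=\{\zeta\in\F_\ell:\zeta^N=-1\}$ has $N$ elements. None of
them is a square in $\F_\ell$, since a square root would have order $4N$.

\begin{thm}[Generalised paperfolding sequences]\label{thm:odd}
Let $(\psi_j)_{j\ge0}$ be a sequence in $\F_\ell$ with period $2N$ such that
\[
\widehat\psi(\zeta):=\sum_{j=0}^{2N-1}\psi_j\,\zeta^{-j}\ne0
\qquad\text{for all }\zeta\in Z.
\]
Put $\gamma_n=\psi_j$ when $n=2^v(2j+1)$. Then $(\gamma_n)_{n\ge1}$ has Property
$\mathcal R(4N)$. Hence, for every field $\K$ of characteristic $\ell$ and
every irreducible $P\in\K[t]$, the series $\sum_{n\ge1}\gamma_nP^{-n}$ fails
$P(t)$--LC, with an infimum at least $2^{-4N\deg P}$.
\end{thm}

\begin{proof}
Now let $L(t^n)=\gamma_n$. For $M$ a power of $2$, the argument of
Lemma~\ref{lem:diff} shows that $\gamma_{n+2NM}-\gamma_n$ vanishes when
$M\nmid n$. When $n=(2j+1)M$, Fourier inversion shows that it equals
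\[
\psi_{j+N}-\psi_j=-\frac1N\sum_{\zeta\in Z}\widehat\psi(\zeta)\,\zeta^j.
\]

Given $A$ of degree $d\ge0$ and $n\ge1$, write $(t^{2N}-1)A=(t^{2NM}-1)U$ with
$M$ a power of $2$ as large as possible, and define the $U_k$ as in
Proposition~\ref{prop:key}. Some $U_r$ is not divisible by
$t^{2N}+1=\prod_{\zeta\in Z}(t^2-\zeta)$. These factors are pairwise coprime,
so $U_r$ has a remainder $a+bt\ne0$ modulo $t^2-\zeta_0$ for some
$\zeta_0\in Z$. With $W(t^2)=U_r(t)U_r(-t)$, this gives
$W(\zeta_0)=a^2-\zeta_0b^2\ne0$.

Choose $0\le h<2M$ with $n+h+r=(2j+1)M$, and set
\[
B_i=t^{h+2Mi}\,(t^{2N}-1)\,U_r(-t^M)\qquad(0\le i<N).
\]
Then $\deg B_i\le(2NM-1)+2N+\deg U=d+4N-1$, and the computation leading
to~\eqref{eq:value} yields
\[
L(t^nAB_i)=-\frac1N\sum_{\zeta\in Z}\widehat\psi(\zeta)\,W(\zeta)\,\zeta^{j+i}.
\]
As in~\cite{LS}, one concludes with the Vandermonde matrix
$(\zeta^i)_{0\le i<N,\,\zeta\in Z}$. It is invertible and
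$\widehat\psi(\zeta_0)W(\zeta_0)\zeta_0^j\ne0$, so one of these $N$ values is
nonzero. This proves Property $\mathcal R(4N)$, and Lemma~\ref{lem:red} gives
the last assertion.
\end{proof}

The choice $\psi_j=\sum_{\zeta\in Z}\zeta^j$ has $\widehat\psi=2N$ on $Z$, and
returns the series and the bound of~\cite[Theorem~1.2]{LS}. The choice
$(\psi_0,\dots,\psi_{2N-1})=(0,1,\dots,2N-1)$ has
$\widehat\psi(\zeta)=2N/(\zeta^{-1}-1)\ne0$ on $Z$, and gives the higher--level
paperfolding sequence of~\cite{GR}. The exact value of the infimum is not
determined here in this generality.

\end{document}
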